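\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,mathtools,enumerate}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{convention}[thm]{Convention}
\numberwithin{equation}{section}

\newcommand{\bbR}{\mathbb{R}}
\newcommand{\bbS}{\mathbb{S}}
\newcommand{\bbH}{\mathbb{H}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\Ob}{\overline{\Omega}}
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\inj}{inj}
\DeclareMathOperator{\diam}{diam}

\begin{document}
\title[Constant potentials are not local minimizers of the gap]
{Constant potentials are not local minimizers of the fundamental gap on thin strictly convex domains in any Riemannian manifold}
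\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
J\"ackel constructed, in every negatively curved Hadamard manifold, special thin convex domains on which a small convex potential lowers the fundamental gap. We show that neither negative curvature nor a special domain is needed. In every Riemannian manifold of dimension $n\geq2$, arbitrarily small smooth convex potentials lower the gap of \emph{every} strictly convex domain with connected boundary and small inradius, whatever its diameter. In $\bbR^n$ and $\bbS^n$ no restriction on the inradius is required. We also show that, in general, neither strict convexity nor the bound on the inradius can be omitted, not even in negatively curved Hadamard manifolds.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Statement of the main results}

Let $X$ be a complete connected Riemannian manifold of dimension $n$. By a \emph{domain} we mean a bounded, connected, open set $\Omega\subseteq X$ with non-empty boundary. Given a bounded potential $V$ on $\Omega$, let $\lambda_1(V)<\lambda_2(V)\leq\dots$ be the Dirichlet eigenvalues of $-\Delta+V$. We study the \emph{fundamental gap}
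\[
 \Gamma(\Omega;V):=\lambda_2(V)-\lambda_1(V),\qquad \Gamma(\Omega):=\Gamma(\Omega;0).
\]
When $\Omega$ is an interval, Lavine \cite{La94} proved that
\begin{equation}\label{eq:lavine}
 \Gamma(\Omega)\leq\Gamma(\Omega;V)\quad\text{for every convex potential }V.
\end{equation}
The resulting bound $\Gamma(\Omega;V)\geq3\pi^2/\diam(\Omega)^2$ was extended to convex domains in $\bbR^n$ by Andrews--Clutterbuck \cite{AC11}, but \eqref{eq:lavine} itself can fail in higher dimensions. Following work of Clutterbuck--J\"ackel--Nguyen \cite{CJN25} in $\bbH^n$, J\"ackel \cite{J26} showed that every negatively curved Hadamard manifold contains, for every $D>0$, a convex domain of diameter $D$ that violates \eqref{eq:lavine}. These domains are carefully chosen thin tubes, and on them \eqref{eq:lavine} fails already to first order. To give this property a name, we call a smooth convex function $P$ on $\Ob$ a \emph{destabilizing potential} if
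\[
 \frac{d}{ds}\Big|_{s=0^+}\Gamma(\Omega;sP)<0.
\]
If such a $P$ exists, then constants do not minimize the gap among convex potentials, not even locally in the $C^\infty$-topology.

Our main result removes the sign condition on the curvature, and it replaces the special tubes by all thin strictly convex domains. A domain $\Omega$ is \emph{convex} if any two of its points are joined by a minimizing geodesic of $X$ that lies in $\Omega$. A point $p\in\partial\Omega$ is \emph{round} if, near $p$, the domain lies on the inner side of a $C^2$-hypersurface through $p$ with positive definite second fundamental form. We call $\Omega$ \emph{strictly convex} if it is convex and round points are dense in $\partial\Omega$. This is weaker than the usual notions (see Remark~\ref{rem:strict}), and no smoothness of $\partial\Omega$ is assumed.

\begin{theorem}\label{thm:main}
For every $n\geq2$ there exists $\varepsilon_n>0$ with the following property. Let $X$ be a complete Riemannian $n$-manifold, let $\Omega\subseteq X$ be a strictly convex domain with connected boundary, and let $R>0$ be such that
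\begin{equation}\label{eq:geometry}
 |\sec|\leq R^{-2}\quad\text{and}\quad\inj\geq R\quad\text{on the $R$-neighbourhood of }\Omega.
\end{equation}
If the inradius of $\Omega$ is at most $\varepsilon_nR$, then $\Omega$ admits a destabilizing potential $P$. In particular, $\Gamma(\Omega;sP)<\Gamma(\Omega)$ for all sufficiently small $s>0$.
\end{theorem}

In a Hadamard manifold or in $\bbS^n$, the boundary of a convex domain is a topological sphere, so it is automatically connected. In $\bbR^n$ every $R$ is admissible, and Theorem~\ref{thm:main} covers all strictly convex domains. The same conclusion holds in the round sphere.

\begin{theorem}\label{thm:sphere}
Every strictly convex domain in $\bbS^n$, $n\geq2$, admits a destabilizing potential.
\end{theorem}

The main theorem of \cite{J26} is contained in the first case of the following corollary.

\begin{cor}\label{cor:diameter}
Let $n\geq2$. In each of the following cases $X$ contains a smooth convex domain of diameter $D$ that admits a destabilizing potential:
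\begin{enumerate}[\rm(i)]
\item $X$ is any Hadamard manifold (so only $\sec\leq0$ is assumed) and $D>0$;
\item $X=\bbS^n$ and $0<D<\pi$;
\item $X$ is arbitrary and $D>0$ is sufficiently small.
\end{enumerate}
\end{cor}

The range in (ii) is optimal (see Remark~\ref{rem:pi}). One would like Theorem~\ref{thm:main} to hold for all convex domains, or at least for all strictly convex ones. Both statements are false.

\begin{theorem}\label{thm:sharp}
\leavevmode
\begin{enumerate}[\rm(a)]
\item For every $n\geq2$ there are convex domains $\Omega\subseteq\bbH^n$ of arbitrarily small inradius such that $\frac{d}{ds}\big|_{s=0}\Gamma(\Omega;sP)>0$ for every non-constant smooth convex function $P$ on $\Ob$.
\item For every $n\geq3$ there are a negatively curved Hadamard $n$-manifold, a geodesic ball $\Omega$ in it, and $\delta>0$ such that $\Gamma(\Omega;V)>\Gamma(\Omega)$ for every non-constant convex $V$ with $\|V\|_\infty\leq\delta$.
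\item For every $n\geq2$ there are a complete metric on $\bbR^n$ and a strictly convex geodesic ball $\Omega$ with smooth connected boundary such that $\Gamma(\Omega;V)>\Gamma(\Omega)$ for every non-constant bounded convex $V$.
\end{enumerate}
\end{theorem}

Apart from \cite{CJN25,J26}, the closest earlier result is due to Nguyen--Stancu \cite{NS26}. Extending an example of Amato--Bucur--Fragal\`a \cite{ABF24}, they showed that on every convex domain in $\bbR^n$, $n\geq2$, the infimum of the gap over all convex potentials equals $3\pi^2/\diam(\Omega)^2$. By the rigidity theorem of \cite{ABF24}, constants are therefore never global minimizers in $\bbR^n$. The potentials in \cite{NS26} are large multiples of the distance to a line. They give no information about local minimality and, as is pointed out there, they are not available on spheres. For the related question of how small $\Gamma(\Omega)$ can be in the presence of negative curvature, see Khan--Nguyen \cite{KN24}. We do not decide here whether the bound on the inradius is needed in $\bbH^n$ or in Hadamard surfaces.

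\subsection{Strategy}

As in \cite{CJN25,J26}, we look for a convex function $P$ with
\begin{equation}\label{eq:core}
 \int_\Omega P\,(u_2^2-u_1^2)<0,
\end{equation}
where $u_1,u_2$ are normalized first and second Dirichlet eigenfunctions of $-\Delta$. Those papers verify \eqref{eq:core} by determining the eigenfunctions asymptotically. Our starting point is that there are non-negative convex functions on $\Ob$ supported in an arbitrarily small neighbourhood of a round point. On a strictly convex domain it therefore suffices to find \emph{one} boundary point at which $|u_2/u_1|<1$.

In $\bbR^n$ such a point is provided by Payne's nodal conjecture for convex domains, which was proved for long thin domains by Jerison \cite{Je95} and recently in general by Sun \cite{Su26}. However, contact of the nodal set with the boundary is not an open condition, and we need a statement that survives a perturbation of the metric. We use a Rellich identity for the \emph{pair} $(u_1,u_2)$, which computes an average of $u_2/u_1$ over $\partial\Omega$. In $\bbR^n$, two applications of the Poincar\'e inequality bound this average by $\sqrt n\,\Gamma(\Omega)/(4\lambda_1)$. By the Payne--P\'olya--Weinberger inequality $\Gamma(\Omega)\leq4\lambda_1/n$ \cite{PPW56}, this is at most $1/\sqrt n$, which is less than $1$ exactly when $n\geq2$.

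In $\bbS^n$ there is an exact analogue of this computation. In a general manifold we distinguish two cases, according to the size of the gap at the scale of the inradius.
\begin{enumerate}[(1)]
\item If the gap is small, then the boundary Harnack principle forces $u_2/u_1$ to vanish somewhere on $\partial\Omega$.
\item If it is not small, then $u_1^2$ concentrates in a ball on which the metric is almost flat, and the Euclidean computation holds up to small errors.
\end{enumerate}

\subsection{Structure of the article}

Section~\ref{sec:setup} describes the boundary of a convex domain, constructs the potentials, and introduces the quotient $u_2/u_1$. Section~\ref{sec:prelim} contains the perturbation estimates and the Rellich identity. In Section~\ref{sec:boundary} we estimate the boundary values of $u_2/u_1$ and deduce Theorems~\ref{thm:main} and~\ref{thm:sphere} and Corollary~\ref{cor:diameter}. Theorem~\ref{thm:sharp} is proved in Section~\ref{sec:examples}.

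\section{Set Up}\label{sec:setup}

\subsection{Domain and potential}

From now on $n\geq2$, and $\Omega\subseteq X$ is a convex domain. If $q,x\in\Ob$ are joined by a unique minimizing geodesic, then this geodesic lies in $\Ob$, being a limit of minimizing geodesics in $\Omega$. If moreover $q$ is a boundary point at which the outer unit normal $\nu$ exists, then
\begin{equation}\label{eq:support}
 \langle\exp_q^{-1}(x),\nu(q)\rangle\leq0.
\end{equation}
We record the standard regularity properties of $\partial\Omega$ in the form in which we need them.

\begin{lem}\label{lem:graph}
Let $p\in\partial\Omega$.
\begin{enumerate}[\rm(i)]
\item In a suitable smooth chart around $p$, the domain $\Omega$ is the region above the graph of a convex Lipschitz function.
\item Assume that \eqref{eq:geometry} holds with $R$ sufficiently large (depending on $n$), that $B(x_0,1)\subseteq\Omega$, and that $d(x_0,p)=1$. Then, in normal coordinates centered at $x_0$, the domain agrees in the coordinate ball of radius $1/10$ around $p$ with the region above a Lipschitz graph whose Lipschitz constant is universal.
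\end{enumerate}
\end{lem}

\begin{proof}
First, $\Omega$ is the interior of $\Ob$. Indeed, near an interior point $q$ of $\Ob$ the set $\Omega$ is open and dense, so it contains two points $\exp_q(\pm v)$ with $v$ small, and hence $q$.

Choose a coordinate ball $U$ around $p$ and an open circular cone $\cK\subseteq\bbR^n$ such that, for all $q\in U$ and $v\in\cK$, the geodesic $t\mapsto\exp_q(tv)$ meets $\Omega$ at some positive time before its cut point. This is achieved by aiming at a point of $\Omega$ close to $p$ and taking $U$ and the aperture small. In the situation of (ii) we can take $U$ of radius $1/10$, and let $\cK$ consist of the vectors making an angle less than $1/10$ with $x_0-p$. Indeed, for large $R$ the Riemannian angle between $v$ and $\exp_q^{-1}(x_0)$ is then less than $1/4$, so the geodesic enters $B(x_0,1)$ by Rauch comparison.

For $q\in\Ob\cap U$, an initial segment of each of these geodesics lies in $\Ob$. By Nagumo's criterion for flow-invariant sets \cite{Br70}, applied to the constant vector fields $v\in\cK$, we get $(q+\cK)\cap U\subseteq\Ob$. Thus $\Omega$ agrees in $U$ with the region above the graph of a function $\psi$ whose Lipschitz constant only depends on the aperture of $\cK$. This proves (ii).

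Since $\exp_q^{-1}(x)=x-q+O(|x-q|^2)$, inequality \eqref{eq:support} gives, locally,
\[
 \psi(x')\geq\psi(q')+d\psi_{q'}(x'-q')-C|x'-q'|^2
\]
whenever $\psi$ is differentiable at $q'$. So $\psi+C|x'|^2$ has a supporting affine function at a dense set of points, and is therefore convex. The change of coordinates $(x',x_n)\mapsto(x',x_n+C|x'|^2)$ yields (i).
\end{proof}

\begin{rem}\label{rem:strict}
A convex domain with $C^2$-boundary is strictly convex in our sense if its second fundamental form is positive definite on a dense set. A convex domain in $\bbR^n$ whose boundary contains no segment is also strictly convex. Indeed, each $p\in\partial\Omega$ is the only maximum on $\Ob$ of some linear function $\langle e,\cdot\rangle$. The points of $\Ob$ farthest from $-te$ are round, and they converge to $p$ as $t\to\infty$. The same holds for convex domains with closure in an open hemisphere, because the gnomonic projection preserves geodesics, and hence also the definiteness of second fundamental forms.
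\end{rem}

The next lemma provides all the potentials needed for Theorems~\ref{thm:main} and~\ref{thm:sphere}.

\begin{lem}[Potential]\label{lem:cap}
Let $p\in\partial\Omega$ be round, and let $U$ be a neighbourhood of $p$. Then there is a smooth convex function $P\geq0$ on $\Ob$ that is supported in $U$ and satisfies $P(p)>0$.
\end{lem}

\begin{proof}
In suitable normal coordinates $x=(x',x_n)$ centered at $p$ we have $x_n\leq-b|x'|^2$ on $\Ob$ near $p$, for some $b>0$. In particular $x_n\leq-x_n^2$ there, and so $x_n\leq-2a|x|^2$ with $a:=\min\{b,1\}/4$. The Riemannian Hessian of $\psi:=x_n+a|x|^2$ at $p$ is $2a$ times the metric. Hence, on a small ball $B(p,r)\subseteq U$, the function $\psi$ is convex, and $\psi\leq-a|x|^2$ on $\Ob\cap B(p,r)$.

Let $\chi$ be a smooth, convex, non-decreasing function that vanishes exactly on $(-\infty,0]$. Then $P:=\chi(\psi+ar^2/4)$ is convex on $B(p,r)$ and vanishes on $\Ob\cap\{r/2\leq|x|<r\}$. We extend it by zero to $\Ob$.
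\end{proof}

\subsection{The quotient of the first two eigenfunctions}

We abbreviate $\lambda_k:=\lambda_k(0)$ and $\Gamma:=\Gamma(\Omega)$. Let $u_1>0$ and $u_2$ be $L^2$-normalized eigenfunctions for $\lambda_1$ and $\lambda_2$; we do not assume that $\lambda_2$ is simple. They are continuous on $\Ob$ because $\partial\Omega$ is Lipschitz. They also lie in $H^2(\Omega)$. This follows, after multiplying by cut-off functions, from Lemma~\ref{lem:graph}(i) and the $H^2$-regularity of the Dirichlet problem with Lipschitz coefficients on bounded convex subsets of $\bbR^n$ \cite[Theorem~3.2.1.2]{Gr85}. We set
\[
 f:=\frac{u_2}{u_1}\qquad\text{and}\qquad d\mu:=u_1^2\,d\mathrm{vol},
\]
so that $\mu$ is a probability measure, $\int f\,d\mu=0$, and $\int f^2\,d\mu=1$. Testing the equation for $u_1$ gives the usual identity
\begin{equation}\label{eq:groundstate}
 \int_\Omega\big(|\nabla(\eta u_1)|^2-\lambda_1(\eta u_1)^2\big)=\int|\nabla\eta|^2\,d\mu
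 \qquad\text{whenever }\eta u_1\in H^1_0(\Omega).
\end{equation}
Consequently, every Lipschitz function $\eta$ satisfies the Poincar\'e inequality
\begin{equation}\label{eq:poincare}
 \Big(\int_\Omega\eta\,u_1u_2\Big)^2\leq\Var_\mu(\eta)\leq\frac1\Gamma\int|\nabla\eta|^2\,d\mu .
\end{equation}

We will use the following form of the boundary Harnack principle \cite{CFMS81,DS20}.

\begin{thm}\label{thm:BHP}
Let $G\subseteq\bbR^N$ be the region above a Lipschitz graph, and let $p\in\partial G$. Let $U,W$ be positive solutions in $G\cap B_r(p)$ of a uniformly elliptic equation $\partial_i(a^{ij}\partial_j\,\cdot\,)=0$ with symmetric coefficients, and assume that both vanish continuously on $\partial G\cap B_r(p)$. Then $W/U$ extends continuously to $\overline G\cap B_{r/C}(p)$, and $\sup W/U\leq C\inf W/U$ on this set. The constant $C$ only depends on $N$, the Lipschitz constant, and the ellipticity.
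\end{thm}

To apply it, note that the functions
\begin{equation}\label{eq:lift}
 U_k(x,t):=u_k(x)\cosh\big(\sqrt{\lambda_k}\,t\big)\qquad(k=1,2)
\end{equation}
are harmonic on $\Omega\times\bbR$. In a small Lipschitz cylinder at a boundary point, $U_2$ is the difference of the two positive harmonic functions with boundary values $U_2^\pm+U_1$. Theorem~\ref{thm:BHP} therefore shows that \emph{$f$ extends continuously to $\Ob$}. Moreover,
\begin{equation}\label{eq:normal}
 \partial_\nu u_2=f\,\partial_\nu u_1\quad\text{almost everywhere on }\partial\Omega.
\end{equation}
Indeed, in a chart as in Lemma~\ref{lem:graph}(i), the $H^2$-functions $u_1,u_2$ are $C^1$ up to the boundary along almost every vertical line. Comparing difference quotients along these lines gives \eqref{eq:normal}.

\section{Preliminaries}\label{sec:prelim}

\subsection{Perturbation estimates}

\begin{lem}\label{lem:perturbation}
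\leavevmode
\begin{enumerate}[\rm(i)]
\item For every bounded $P$ we have
\[
 \frac{d}{ds}\Big|_{s=0^+}\Gamma(\Omega;sP)=\min_{u_2}\int_\Omega P\,(u_2^2-u_1^2),
\]
where the minimum is taken over all normalized second eigenfunctions.
\item If $\lambda_k$ is simple, then there is $C>0$ such that, whenever $\|V\|_\infty$ is small enough,
\[
 \Big|\lambda_k(V)-\lambda_k-\int_\Omega Vu_k^2\Big|\leq C\int_\Omega V^2u_k^2.
\]
\end{enumerate}
\end{lem}

\begin{proof}
Part (i) is the Hellmann--Feynman formula for a possibly multiple eigenvalue \cite[Chapter~VII]{Ka95}. For (ii), let $\Pi$ be the orthogonal projection onto $u_k^\perp$. Since $|\lambda_k(V)-\lambda_k|\leq\|V\|_\infty$, the operator $A:=\Pi(-\Delta+V-\lambda_k(V))$ has a uniformly bounded inverse on $u_k^\perp$ when $\|V\|_\infty$ is small. So an eigenfunction for $\lambda_k(V)$ can be scaled to have the form $u_k+w$ with $w\perp u_k$, and then $w=-A^{-1}\Pi(Vu_k)$. Testing its equation against $u_k$ gives $\lambda_k(V)-\lambda_k=\langle Vu_k,u_k\rangle+\langle Vu_k,w\rangle$, which implies (ii).
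\end{proof}

\begin{cor}\label{cor:criterion}
If $\Omega$ is strictly convex and $\min_{\partial\Omega}|f|<1$, then $\Omega$ admits a destabilizing potential.
\end{cor}

\begin{proof}
Since $f$ is continuous on $\Ob$ and round points are dense, there is a round point with a neighbourhood $U$ such that $u_2^2<u_1^2$ in $U\cap\Omega$. The function $P$ from Lemma~\ref{lem:cap} satisfies \eqref{eq:core}, and Lemma~\ref{lem:perturbation}(i) applies.
\end{proof}

\subsection{A Rellich identity}

For a smooth function $\phi$ on $\Ob$ and $i,j\in\{1,2\}$ we define
\[
 \cB_{ij}:=\int_{\partial\Omega}\partial_\nu u_i\,\partial_\nu u_j\,\partial_\nu\phi .
\]
The following is a bilinear version of Rellich's classical identity \cite{Re40}.

\begin{lem}\label{lem:rellich}
With $\bar\lambda:=(\lambda_i+\lambda_j)/2$ we have
\begin{equation}\label{eq:rellich}
\begin{split}
 \cB_{ij}={}&\int_\Omega\Big(2\nabla^2\phi(\nabla u_i,\nabla u_j)
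 -\Delta\phi\,\big(\langle\nabla u_i,\nabla u_j\rangle-\bar\lambda u_iu_j\big)\Big)\\
 &+\frac{(\lambda_i-\lambda_j)^2}{2}\int_\Omega\phi\,u_iu_j .
\end{split}
\end{equation}
If $\partial\Omega$ is connected, $\partial_\nu\phi\geq0$, and $\cB_{11}>0$, then $f$ takes the value $\cB_{12}/\cB_{11}$ at some point of $\partial\Omega$.
\end{lem}

\begin{proof}
Set $Y:=\nabla\phi$. The vector field
\[
 Z:=(Yu_i)\nabla u_j+(Yu_j)\nabla u_i-\langle\nabla u_i,\nabla u_j\rangle Y
\]
is of class $W^{1,1}$. Its flux through $\partial\Omega$ is $\cB_{ij}$, because $\nabla u_k=(\partial_\nu u_k)\nu$ there. Its divergence is
\begin{align*}
 \Div Z={}&2\nabla^2\phi(\nabla u_i,\nabla u_j)-\Delta\phi\,\langle\nabla u_i,\nabla u_j\rangle\\
 &-\bar\lambda\,Y(u_iu_j)+\frac{\lambda_j-\lambda_i}{2}\langle\nabla\phi,u_i\nabla u_j-u_j\nabla u_i\rangle .
\end{align*}
We integrate the last two terms by parts and use $\Div(u_i\nabla u_j-u_j\nabla u_i)=(\lambda_i-\lambda_j)u_iu_j$. This gives \eqref{eq:rellich}.

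By \eqref{eq:normal}, the number $\cB_{12}/\cB_{11}$ is the mean of $f$ with respect to the non-negative measure on $\partial\Omega$ with density $(\partial_\nu u_1)^2\partial_\nu\phi$. The last assertion thus follows from the intermediate value theorem.
\end{proof}

\section{Boundary values of \texorpdfstring{$u_2/u_1$}{u2/u1}}\label{sec:boundary}

The main step towards Theorem~\ref{thm:main} is the following estimate, which does not require strict convexity.

\begin{prop}\label{prop:thin}
For all $n\geq2$ and $\theta>1/\sqrt n$ there exists $\varepsilon>0$ with the following property. If $\Omega$ is a convex domain with connected boundary that satisfies \eqref{eq:geometry} and has inradius at most $\varepsilon R$, then $\min_{\partial\Omega}|f|\leq\theta$.
\end{prop}

\begin{convention}\label{conv}
In Sections~\ref{subsec:small} and~\ref{subsec:large} we rescale the metric so that the inradius of $\Omega$ is $1$, and we assume that \eqref{eq:geometry} holds with $R$ large. Rescaling does not change $f$. Constants $C$ only depend on $n$, and $o(1)$ denotes a quantity that tends to $0$ as $R\to\infty$, at a rate only depending on $n$.
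\end{convention}

\subsection{The case of a small gap}\label{subsec:small}

\begin{lem}\label{lem:small}
There exists $\gamma_n>0$ such that, for $R$ large enough, $f\geq0$ on $\partial\Omega$ implies $\Gamma\geq\gamma_n$.
\end{lem}

\begin{proof}
The function $f$ has a negative minimum $-m$, which by assumption is attained at some $x_0\in\Omega$. Let $p\in\partial\Omega$ be closest to $x_0$, so that $d(x_0,p)\leq1$. We rescale once more to achieve $d(x_0,p)=1$. This does not decrease $R$ and does not increase $\Gamma$, so it suffices to bound the new gap from below.

The derivative of $\lambda\mapsto\log\cosh(\sqrt\lambda\,t)$ lies in $[0,t^2/2]$. Hence the functions \eqref{eq:lift} satisfy $U_2/U_1\geq-me^{\Gamma t^2/2}$, and
\[
 W:=U_2+me^{\Gamma/2}U_1
\]
is a positive harmonic function on $\Omega\times(-1,1)$ that vanishes on $\partial\Omega\times(-1,1)$.

By Lemma~\ref{lem:graph}(ii), Theorem~\ref{thm:BHP} applies to $W$ and $U_1$ at $(p,0)$ with a constant only depending on $n$. It bounds $(W/U_1)(p,0)$ by $C(W/U_1)(x_1,0)$, where $x_1$ lies on the segment from $x_0$ to $p$ at a definite distance from $p$. The interior Harnack inequality in $B(x_0,1)\times(-1,1)$, applied to $W$ and to $U_1$, allows us to replace $x_1$ by $x_0$. Therefore
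\[
 m\leq f(p)+me^{\Gamma/2}=\frac{W}{U_1}(p,0)\leq C\,\frac{W}{U_1}(x_0,0)=Cm\big(e^{\Gamma/2}-1\big),
\]
that is, $\Gamma\geq2\log(1+1/C)$.
\end{proof}

\subsection{The case of a large gap}\label{subsec:large}

\begin{proof}[Proof of Proposition~\ref{prop:thin}]
There is nothing to prove if $f$ has a zero on $\partial\Omega$. Otherwise, since $\partial\Omega$ is connected, we may assume that $f>0$ on $\partial\Omega$. By Lemma~\ref{lem:small}, and because $\Omega$ contains an almost Euclidean unit ball,
\begin{equation}\label{eq:bounds}
 \gamma_n\leq\Gamma\leq\lambda_2\leq C.
\end{equation}
We now construct a function $\phi$ to which we apply Lemma~\ref{lem:rellich}. The first claim is an instance of the principle that a spectral gap implies concentration \cite{GM83}.

\smallskip\noindent
\textit{Claim 1. There exists $z\in\Omega$ with $\int d(z,\cdot)^2\,d\mu\leq C$.}

\smallskip\noindent
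\textit{Proof of Claim 1.}
If $\eta$ is Lipschitz and $\mu(\eta\neq0)\leq1/2$, then $(\int\eta\,d\mu)^2\leq\frac12\int\eta^2\,d\mu$. So \eqref{eq:poincare} gives
\begin{equation}\label{eq:half}
 \int\eta^2\,d\mu\leq\frac{2}{\gamma_n}\int|\nabla\eta|^2\,d\mu .
\end{equation}
For $\ell\leq R/10$ let $\{z_a\}$ be a maximal $\ell$-separated subset of $\Omega$, and set $\eta_a:=(2-d(z_a,\cdot)/\ell)_+$. By \eqref{eq:geometry}, each point of $\Omega$ lies in at most $C$ of the balls $B(z_a,2\ell)$. Hence $\sum_a\eta_a^2\geq1$ and $\sum_a|\nabla\eta_a|^2\leq C/\ell^2$ almost everywhere on $\Omega$. If all these balls had $\mu$-measure at most $1/2$, then summing \eqref{eq:half} would give $1\leq C/\ell^2$. So, for some $\ell=\ell(n)$ and all large $R$, there is $z\in\Omega$ with $\mu(B(z,2\ell))>1/2$. Now apply \eqref{eq:half} to $\eta=(d(z,\cdot)-2\ell)_+$.
\hfill$\blacksquare$

\smallskip
Set $T:=\sqrt R$. Fix a smooth function $\zeta\colon[0,\infty)\to[0,1]$ with $\zeta=1$ on $[0,1]$ and $\zeta=0$ on $[2,\infty)$, and let $F(t):=\int_0^t\tau\,\zeta(\tau/T)\,d\tau$. The function
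\[
 \Phi(q):=\int F\big(d(q,x)\big)\,d\mu(x)
\]
is smooth near $\Ob$ because $2T<R$. Let $o$ be a minimum point of $\Phi$ in $\Ob$, and define
\[
 r:=d(o,\cdot),\qquad\phi:=F(r),\qquad y:=\zeta(r/T)\exp_o^{-1}\colon X\to T_oX,
\]
where $y:=0$ on $\{r\geq2T\}$. Then $|y|=|\nabla\phi|$. Moreover, $\partial_\nu\phi\geq0$ by \eqref{eq:support}, since $F'\geq0$.

\smallskip\noindent
\textit{Claim 2. If $g$ denotes the metric of $X$, then}
\[
 \int_\Omega|\nabla^2\phi-g|^2\big(u_1^2+|\nabla u_1|^2\big)=o(1)
 \qquad\textit{and}\qquad
 \int|dy|^2\,d\mu=n+o(1).
\]

\noindent
\textit{Proof of Claim 2.}
By Hessian and Rauch comparison, $\nabla^2\phi$ and $dy$ are bounded by $C$ everywhere, and on $\{r\leq T\}$ we have $\nabla^2\phi=g+o(1)$ and $|dy|^2=n+o(1)$. It remains to show that $\int_{\{r>T\}}(u_1^2+|\nabla u_1|^2)=o(1)$.

Since $F(t)\leq t^2/2$, Claim~1 gives $\Phi(o)\leq\Phi(z)\leq C$. As $F\geq T^2/8$ on $[T/2,\infty)$, we obtain $\mu(r\geq T/2)\leq C/T^2$. The estimate for the gradient follows from \eqref{eq:bounds} and \eqref{eq:groundstate}, applied to a $1$-Lipschitz function $0\leq\eta\leq1$ that vanishes on $\{r\leq T/2\}$ and equals $1$ on $\{r\geq T\}$.
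\hfill$\blacksquare$

\smallskip\noindent
\textit{Claim 3. We have $\Gamma\int|\nabla\phi|^2\,d\mu\leq n+o(1)$ and $\Gamma\leq(4/n+o(1))\lambda_1$.}

\smallskip\noindent
\textit{Proof of Claim 3.}
The gradient of $\Phi$ at $o$ is $-b$, where $b:=\int y\,d\mu$. If $x\in\Omega$ and $y(x)\neq0$, then the minimizing geodesic from $o$ to $x$ lies in $\Ob$. The minimality of $o$ thus gives $\langle b,y(x)\rangle\leq0$. Integrating in $x$ yields $|b|^2\leq0$. So all components of $y$ have mean zero, and \eqref{eq:poincare} and Claim~2 imply
\[
 \Gamma\int|\nabla\phi|^2\,d\mu=\Gamma\int|y|^2\,d\mu\leq\int|dy|^2\,d\mu=n+o(1).
\]
Using Claim~2 once more, we get
\[
 n+o(1)=\int_\Omega u_1^2\,\Delta\phi=-2\int_\Omega u_1\langle\nabla\phi,\nabla u_1\rangle
 \leq2\sqrt{\lambda_1\,\frac{n+o(1)}{\Gamma}},
\]
which is the second inequality.
\hfill$\blacksquare$

\smallskip
We can now evaluate \eqref{eq:rellich} for $i=1$. By Claim~2, \eqref{eq:bounds}, and the Cauchy--Schwarz inequality, replacing $\nabla^2\phi$ by $g$ and $\Delta\phi$ by $n$ changes the first integral only by $o(1)$. After this replacement it equals $2\lambda_1$ for $j=1$ and $0$ for $j=2$. Moreover, \eqref{eq:poincare} and Claim~3 give $|\int_\Omega\phi\,u_1u_2|\leq(\sqrt n+o(1))/\Gamma$. Hence
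\[
 \cB_{11}=2\lambda_1+o(1)
 \qquad\text{and}\qquad
 |\cB_{12}|\leq\frac{\sqrt n}{2}\,\Gamma+o(1)\leq\frac{2\lambda_1}{\sqrt n}+o(1).
\]
By Claim~3 and \eqref{eq:bounds} we have $\lambda_1\geq1/C$. Thus $\cB_{11}>0$ and $|\cB_{12}|/\cB_{11}\leq1/\sqrt n+o(1)\leq\theta$ for $R$ large enough. Lemma~\ref{lem:rellich} completes the proof.
\end{proof}

\subsection{The sphere}

\begin{prop}\label{prop:sphere}
Every convex domain $\Omega\subseteq\bbS^n$ satisfies $\min_{\partial\Omega}|f|<1/\sqrt n$.
\end{prop}

\begin{proof}
An open convex set that contains two antipodal points is all of $\bbS^n$. So the cone over $\Omega$ is an open convex cone in $\bbR^{n+1}\setminus\{0\}$. Set $A:=4\lambda_1+n(n-2)>0$. We need the two known bounds
\begin{equation}\label{eq:spheregap}
 1+\sqrt{A+1}\leq\Gamma\leq2+\frac An .
\end{equation}
The lower bound is due to Lu--Seto--Tuerkoen \cite[Theorem~1.1]{LST26}, and the upper bound is the spherical Payne--P\'olya--Weinberger inequality (see \cite{CY05}). For completeness we include short proofs.

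Write $\lambda_1=k(k+n-1)$ with $k>0$, and set $H(x):=|x|^ku_1(x/|x|)$. The first eigenfunction of the intersection of the cone with the unit ball is log-concave \cite{BL76}. It is the product of $H$ with a continuous radial function that is positive at the origin. Blowing up at the origin shows that $H$ is log-concave (this is \cite[Lemma~2.1]{LST26}). By \cite[Theorem~4.1]{BL76}, the probability measure on the cone proportional to $H^2e^{-|x|^2/2}dx$ therefore satisfies the Poincar\'e inequality with constant $1$. For this measure the function $|x|f(x/|x|)$ has variance $2k+n+1$ and, by \eqref{eq:groundstate}, energy $1+\Gamma$. Hence $\Gamma\geq2k+n=1+\sqrt{A+1}$.

For the upper bound, the operator $S:=-\Delta-\lambda_1$ satisfies $\Gamma\langle Sv,v\rangle\leq\|Sv\|^2$. Taking $v=x_au_1$ and summing over the coordinate functions $x_a$ of $\bbR^{n+1}$ gives $n\Gamma\leq n^2+4\lambda_1$. This proves \eqref{eq:spheregap}.

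It follows from \eqref{eq:spheregap} that $\Gamma>n$ and
\begin{equation}\label{eq:factor}
 0\leq\frac{\Gamma(\Gamma-2)}{A}-1\leq\frac{\Gamma-n}{n}.
\end{equation}
The barycenter $\int x\,d\mu\in\bbR^{n+1}$ lies in the cone over $\Omega$, so it equals $m\,o$ for some $m>0$ and $o\in\Omega$. Set $c(x):=\langle o,x\rangle$ and $c_{ij}:=\int_\Omega c\,u_iu_j$, so that $c_{11}=m$. Applying \eqref{eq:poincare} first to the coordinate functions and then to $c$, we find
\begin{equation}\label{eq:moments}
 1-m^2\leq\frac n\Gamma
 \qquad\text{and}\qquad
 c_{12}^2\leq\frac1\Gamma\int(1-c^2)\,d\mu\leq\frac{1-m^2}{\Gamma}\leq\frac{n}{\Gamma^2}.
\end{equation}

We use Lemma~\ref{lem:rellich} with $\phi:=-c=-\cos d(o,\cdot)$. Then $\nabla^2\phi=cg$, and $\partial_\nu\phi\geq0$ by \eqref{eq:support}. Since
\[
 \int_\Omega c\,\big(\langle\nabla u_i,\nabla u_j\rangle-\bar\lambda u_iu_j\big)
 =\frac12\int_\Omega c\,\Delta(u_iu_j)=-\frac n2\,c_{ij},
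\]
identity \eqref{eq:rellich} reads $2\cB_{ij}=\big(4\bar\lambda+n(n-2)-(\lambda_i-\lambda_j)^2\big)c_{ij}$. In other words,
\[
 2\cB_{11}=Am>0\qquad\text{and}\qquad2\cB_{12}=\big(A-\Gamma(\Gamma-2)\big)c_{12}.
\]
Together with \eqref{eq:factor} and \eqref{eq:moments} this yields
\[
 \frac{|\cB_{12}|}{\cB_{11}}\leq\frac{\Gamma-n}{n}\cdot\frac{\sqrt n}{\Gamma}\cdot\sqrt{\frac{\Gamma}{\Gamma-n}}
 =\sqrt{\frac{\Gamma-n}{n\Gamma}}<\frac1{\sqrt n}.
\]
As $\partial\Omega$ is connected, the proposition follows from Lemma~\ref{lem:rellich}.
\end{proof}

\subsection{Proof of Theorems \ref{thm:main} and \ref{thm:sphere}}

\begin{proof}[Proof of Theorems~\ref{thm:main} and~\ref{thm:sphere}]
Let $\varepsilon_n$ be the constant from Proposition~\ref{prop:thin} for $\theta=3/4>1/\sqrt2$. That proposition, respectively Proposition~\ref{prop:sphere}, gives $\min_{\partial\Omega}|f|<1$. Both theorems now follow from Corollary~\ref{cor:criterion}.
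\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:diameter}]
For (ii) and (iii), apply Theorem~\ref{thm:sphere}, respectively Theorem~\ref{thm:main}, to a geodesic ball of radius $D/2$.

For (i), fix a unit speed geodesic $\sigma\colon[0,D]\to X$. For small $\epsilon>0$ let $d_1$ and $d_2$ be the distance functions from $\sigma(\epsilon)$ and $\sigma(D-\epsilon)$, and consider the convex domain
\[
 \Omega_\epsilon:=\{d_1+d_2<D\}.
\]
It contains $\sigma((0,D))$, and $2d(x,x')\leq(d_1+d_2)(x)+(d_1+d_2)(x')<2D$ for $x,x'\in\Omega_\epsilon$. So its diameter is $D$.

The convex function $d_1+d_2$ is smooth near $\partial\Omega_\epsilon$. Its gradient $N$ does not vanish there, since $D$ is not its minimum. As $\langle\nabla d_1,N\rangle=|N|^2/2>0$, the vector $\nabla d_1$, which spans the kernel of $\nabla^2d_1\geq0$, is not tangent to $\partial\Omega_\epsilon$. Hence $\partial\Omega_\epsilon$ is smooth with positive definite second fundamental form.

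Finally, $\Omega_\epsilon$ lies in the compact set $\{d(\sigma(0),\cdot)+d(\sigma(D),\cdot)\leq D+2\epsilon\}$, which shrinks to $\sigma([0,D])$ as $\epsilon\to0$. So \eqref{eq:geometry} holds with a fixed $R$ while the inradius tends to $0$, and Theorem~\ref{thm:main} applies for small $\epsilon$.
\end{proof}

\section{Necessity of the hypotheses}\label{sec:examples}

All three examples for Theorem~\ref{thm:sharp} are warped products. We will use the following fact twice. Let $w_1,w_2$ be the first two eigenfunctions of a Sturm--Liouville problem $-(aw')'+aqw=\lambda aw$. Then $aw_1^2(w_2/w_1)'$ vanishes at both endpoints, and its derivative $(\lambda_1-\lambda_2)aw_1w_2$ changes sign exactly once. Hence
\begin{equation}\label{eq:monotone}
 w_2/w_1\text{ is strictly monotone.}
\end{equation}

\subsection{Thin domains that are not strictly convex}

\begin{proof}[Proof of Theorem~\ref{thm:sharp}(a)]
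Write $\bbH^n=\bbR\times\bbH^{n-1}$ with the metric $dt^2+\cosh^2(t)\,g_{\bbH^{n-1}}$. Let $\Omega:=(-1,1)\times B_\epsilon$, where $B_\epsilon\subseteq\bbH^{n-1}$ is a ball of radius $\epsilon$. This is a symmetric version of the tubes in \cite{CJN25,J26}. It is convex, because $|t|$ is a convex function and $\bbR\times B_\epsilon$ is an intersection of half-spaces. Its inradius tends to $0$ with $\epsilon$.

Let $\beta_1<\beta_2\leq\dots$ be the Dirichlet eigenvalues of $B_\epsilon$, and let $\varphi$ be its first eigenfunction. The spectrum of $\Omega$ consists of the numbers $\Lambda_k(\beta_j)$, where $\Lambda_k(\beta)$ is the $k$-th Dirichlet eigenvalue of
\[
 -w''-(n-1)\tanh(t)\,w'+\beta\cosh^{-2}(t)\,w\qquad\text{on }(-1,1).
\]
For fixed $k$, test functions supported near $t=1$ show that $\Lambda_k(\beta)/\beta\to\cosh^{-2}(1)$ as $\beta\to\infty$. As $\epsilon\to0$, we have $\beta_1\to\infty$, and $\beta_2/\beta_1$ tends to its Euclidean value, which exceeds $1$. So $\Lambda_2(\beta_1)<\Lambda_1(\beta_2)$ for small $\epsilon$. Then $\lambda_2$ is simple, and $u_k=w_k(t)\varphi(y)$ for $k=1,2$, with $w_1$ even and $w_2$ odd. By \eqref{eq:monotone}, the function $(w_2^2-w_1^2)\cosh^{n-1}$ changes sign exactly once on $(0,1)$, from negative to positive. Its integral over $(0,1)$ is zero.

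Let $P$ be smooth and convex. Then $Q(t,y):=P(t,y)+P(-t,y)$ is convex. It is even in $t$ and the $t$-lines are geodesics, so $Q$ is non-decreasing in $t\in[0,1]$. Therefore
\[
 \int_\Omega P\,(u_2^2-u_1^2)
 =\int_{B_\epsilon}\varphi^2(y)\int_0^1Q(t,y)\,(w_2^2-w_1^2)(t)\cosh^{n-1}(t)\,dt\,dy\geq0.
\]
If equality holds, then $Q$ does not depend on $t$. In that case $\nabla^2Q(\partial_t,\partial_t)=0$ and $\nabla^2Q(\partial_t,v)=-\tanh(t)\,dQ(v)$ for $v\perp\partial_t$, so $\nabla^2Q\geq0$ forces $Q$ to be constant. Then $P$ is both convex and concave. Thus $\nabla P$ is parallel, and it vanishes because the curvature is negative. Lemma~\ref{lem:perturbation}(i) completes the proof.
\end{proof}

\begin{rem}\label{rem:pi}
No convex domain $\Omega\subseteq\bbS^n$ of diameter $\pi$ admits a destabilizing potential. Indeed, by \cite[Section~4 and Appendix~A]{LST26}, for each second eigenfunction one can write $\Omega$ as a suspension $(-\pi/2,\pi/2)\times K$, with metric $dt^2+\cos^2(t)\,g_{\bbS^{n-1}}$, such that $u_1=\cos^k(t)\varphi(y)$ and $f$ is a multiple of $\sin(t)$. The argument above then shows that $\int_\Omega P(u_2^2-u_1^2)\geq0$ for every convex $P$.
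\end{rem}

\subsection{Rotationally symmetric balls}

For the other two examples, $X$ is $\bbR^n$ with a smooth metric $dr^2+h(r)^2g_{\bbS^{n-1}}$ whose curvature at the origin $o$ is non-zero, and $\Omega=B_L:=\{r<L\}$. We will arrange that $u_2$ is radial, so that its nodal set is closed. (For closed nodal lines on surfaces, compare Freitas \cite{Fr02}.)

Let $V$ be a bounded convex function on $B_L$ with $V(o)=0$. Its average $\overline V$ over $\mathrm O(n)$ is again convex on $B_L$. In particular, as a function of $r$, it is convex and non-decreasing, and $\overline V(0)=0$. The next lemma says that $\overline V$ controls $V$.

\begin{lem}\label{lem:coercive}
Let $\omega$ be a finite measure on $B_L$ with a positive, continuous, radial density. Then there is $C>0$ such that $\int|V|\,d\omega\leq C\int V\,d\omega$ for all bounded convex functions $V$ on $B_L$ with $V(o)=0$.
\end{lem}

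\begin{proof}
Let $\xi\in T_oX$ be a subgradient of $V$ at $o$ \cite[Chapter~3]{Ud94}, so that $V\geq l_\xi:=\langle\xi,\exp_o^{-1}(\cdot)\rangle$. Since $\int l_\xi\,d\omega=0$, we have $\int|V-l_\xi|\,d\omega=\int V\,d\omega$. It therefore suffices to show $|\xi|\leq C\int V\,d\omega$.

If this fails, then after scaling we find convex functions $V_j$ that converge in $L^1_{\rm loc}$ to $l_\xi$ for some unit vector $\xi$. The inequality $V_j(\exp_x(tv))+V_j(\exp_x(-tv))\geq2V_j(x)$ passes to the limit in $L^1_{\rm loc}$ on the unit tangent bundle, because the geodesic flow preserves the Liouville measure. So $l_\xi$ is convex. The reflection at $o$ is an isometry that maps $l_\xi$ to $-l_\xi$, and hence $\nabla^2l_\xi=0$. Thus $\nabla l_\xi$ is a non-zero parallel vector field. This is impossible, since all sectional curvatures at $o$ are equal and non-zero.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sharp}(b)]
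Let $B$ be the unit ball of $\bbH^n$, and fix $\lambda$ with $\lambda_1(B)<\lambda<\lambda_2(B)$. Given $\ell\geq1$ and a large $N$, choose a smooth function $h$ such that
\[
 h=\sinh\text{ on }[0,1],\quad h''>0\text{ on }(0,\infty),\quad
 \frac{h'}{h}\geq N\text{ on }\Big[1+\frac1N,1+\ell\Big],\quad\sup h'<\infty.
\]
Both $-h''/h$ and $(1-h'^2)/h^2$ are negative, so $X$ is a negatively curved Hadamard manifold. Let $w$ and $y$ be the solutions of
\[
 (h^{n-1}w')'=-\lambda h^{n-1}w,\qquad(h^{n-1}y')'=\Big(\frac{n-1}{h^2}-\lambda\Big)h^{n-1}y
\]
that are regular at $0$ and satisfy $w(0)=-1$ and $y'(0)=1$. On $[0,1]$ they do not depend on $\ell$ and $N$. By the choice of $\lambda$, the function $w$ has exactly one zero in $(0,1)$, $w(1)>0$, and $y>0$ on $(0,1]$. Since $h'/h\to0$ at infinity, $w$ is oscillatory. Let $L>1$ be its second zero. Then $\lambda$ is the second radial eigenvalue of $\Omega:=B_L$.

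\smallskip\noindent
\textit{Claim 1. For a suitable $\ell$ and all large $N$, the eigenvalue $\lambda_2(\Omega)$ is simple and equal to $\lambda$.}

\smallskip\noindent
\textit{Proof of Claim 1.}
The Wronskian $\cW:=h^{n-1}(y'w-yw')$ satisfies $\cW'=(n-1)h^{n-3}yw$. Fix $\ell$ such that $\cW(1)+\ell\,y(1)w(1)/4>0$. For $r\in[1,1+\ell]$ we have
\[
 y'(r)=\Big(\frac{h(1)}{h(r)}\Big)^{n-1}y'(1)
 +\int_1^r\Big(\frac{h(s)}{h(r)}\Big)^{n-1}\Big(\frac{n-1}{h(s)^2}-\lambda\Big)y(s)\,ds,
\]
and there is an analogous formula for $w'$. For $1\leq s<r$, the ratio $h(s)/h(r)$ is at most $1$ and tends to $0$ as $N\to\infty$. By Gronwall's inequality and dominated convergence, $y\to y(1)$ and $w\to w(1)$ uniformly on $[1,1+\ell]$. Since $n\geq3$ and $h\geq1$ on this interval, it follows that $\cW(1+\ell)>0$ for large $N$.

Suppose that $y$ had a first zero $r_1\in(1+\ell,L]$. Then $\cW$ would be increasing on $[1+\ell,r_1]$, while $\cW(r_1)=(h^{n-1}y'w)(r_1)\leq0$, a contradiction. So $y>0$ on $(0,L]$. By separation of variables and Sturm comparison, all eigenvalues of $\Omega$ that belong to non-constant spherical harmonics are larger than $\lambda$.
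\hfill$\blacksquare$

\smallskip\noindent
\textit{Claim 2. With $u_2=w/\|w\|_{L^2(\Omega)}$ we have $-1<f(o)<0$ for large $N$.}

\smallskip\noindent
\textit{Proof of Claim 2.}
On $(1,1+\ell]$ we have $w\to w(1)>0$ and $h\to\infty$, so $u_2(o)\to0$. Let $\varphi\geq0$ be the normalized first eigenfunction of $B$, extended by zero to $\Omega$. Expanding it in eigenfunctions of $\Omega$ gives $\lambda_1(B)\geq\lambda(1-\langle\varphi,u_1\rangle^2)$. As $u_1$ is radially decreasing,
\[
 u_1(o)\,\|\varphi\|_{L^1}\geq\langle\varphi,u_1\rangle\geq\sqrt{1-\lambda_1(B)/\lambda}.
\]
So $u_1(o)$ is bounded from below independently of $N$.
\hfill$\blacksquare$

\smallskip
Fix such an $N$. By \eqref{eq:monotone} and Claim~2, the radial function $f^2-1$, which has $\mu$-mean zero, changes sign exactly once, from negative to positive. Hence
\[
 \tau(t):=\int_{\{r>t\}}(f^2-1)\,d\mu>0\qquad\text{for }0<t<L,
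\]
and $\tau(t)/\mu(r>t)\to f(L)^2-1>0$ as $t\to L$. In particular, $\tau(t)\geq c_1\,\mu(r>t)$ on $[L/2,L)$ for some $c_1>0$.

Now let $V$ be a bounded convex function. After subtracting a constant, which at most doubles $\|V\|_\infty$, we may assume $V(o)=0$. Since $\overline V{}'$ is non-negative and non-decreasing,
\begin{align*}
 \int_\Omega V(u_2^2-u_1^2)=\int_0^L\overline V{}'(t)\,\tau(t)\,dt
 &\geq c_1\int_{L/2}^L\overline V{}'(t)\,\mu(r>t)\,dt\\
 &\geq c_2\int_0^L\overline V{}'(t)\,\mu(r>t)\,dt=c_2\int V\,d\mu
\end{align*}
with $c_2>0$ independent of $V$. By Lemma~\ref{lem:coercive}, the right hand side is at least $c_3\int|V|\,d\mu$. As $f$ is bounded, Lemma~\ref{lem:perturbation}(ii) now gives
\[
 \Gamma(\Omega;V)-\Gamma(\Omega)\geq\big(c_3-C\|V\|_\infty\big)\int|V|\,d\mu
\]
for small $\|V\|_\infty$. This is positive if $V\not\equiv0$ and $\|V\|_\infty$ is small enough.
\end{proof}

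\begin{proof}[Proof of Theorem~\ref{thm:sharp}(c)]
We start with a capped cylinder. Let $h_0=\sin$ near $0$, $0<h_0\leq1$ on $(0,\infty)$, and $h_0=1$ on $[2,\infty)$. For small $k>0$, the radial solution of $-\Delta w=k^2w$ with $w(0)=1$ satisfies $w=1+O(k^2)$ and $w'=O(k^2)$ on $[0,2]$. So $w=a_k\cos(kr+b_k)$ for $r\geq2$, with $a_k\to1$ and $b_k\to0$ as $k\to0$. The first two radial eigenvalues $k_1^2,k_2^2$ of $B_L$ therefore satisfy $k_1L\to\pi/2$ and $k_2L\to3\pi/2$ as $L\to\infty$, and the ratio of the $L^2$-norms of the corresponding solutions tends to $1$. All non-radial eigenvalues are at least $n-1$. Hence, for large $L$, the eigenvalue $\lambda_2$ is simple and radial, and $|f(L)|\to3$.

Fix a large $L$, a sign of $u_2$, and $b\in(2,L)$ such that $f>2$ on $[b,L]$. The shell $S:=\{b<r<L\}$ is a proper subdomain of a nodal domain of $u_2$, so $\lambda_1(S)>\lambda_2$.

For small $\delta>0$ choose a smooth function $h_\delta$ with
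\[
 h_\delta=h_0\text{ on }[0,L-2\delta],\quad|h_\delta-h_0|\leq\delta\text{ on }[0,L],\quad
 h_\delta'(L-\delta)<0,\quad h_\delta'>0\text{ on }[L,\infty).
\]
Let $\Omega$ be the ball $B_L$ in the metric defined by $h_\delta$. Along a unit speed geodesic we have $r''=h_\delta'/h_\delta$ wherever $r'=0$. So $r$ has no local maximum in $\{r\geq L\}$, and $\Omega$ is convex. Its boundary has positive definite second fundamental form.

\smallskip\noindent
\textit{Claim 1. Every bounded convex function $V$ on $\Omega$ with $V(o)=0$ is non-negative and vanishes on $B_{L-\delta}$.}

\smallskip\noindent
\textit{Proof of Claim 1.}
Along a geodesic tangent to $\{r=L-\delta\}$, the function $r$ has a strict local maximum. The convex function $\overline V$ thus has a local maximum along this geodesic, and is constant near it. So $\overline V$ is constant on an interval ending at $L-\delta$. Being convex and non-decreasing in $r$, it vanishes on $[0,L-\delta]$. Lemma~\ref{lem:coercive}, applied to $B_{L-\delta}$, shows that $V=0$ there. Convexity along radial geodesics then gives $V\geq0$.
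\hfill$\blacksquare$

\smallskip\noindent
\textit{Claim 2. For $\delta$ small enough, the following holds for every bounded $V\geq0$ that vanishes on $B_{L-\delta}$. The eigenvalue $\lambda_2(V)$ is simple, and the normalized eigenfunctions of $-\Delta+V$ on $\Omega$ satisfy $|u_2^V|\geq2u_1^V>0$ on $S$.}

\smallskip\noindent
\textit{Proof of Claim 2.}
We continue to write $\lambda_k,u_k$ for the data of $B_L$ in the metric defined by $h_0$. Consider any sequence $\delta\to0$ and any corresponding sequence of potentials $V$. The eigenvalue $\lambda_k(V)$ lies between the $k$-th Dirichlet eigenvalues of $-\Delta$ on $\Omega$ and on $B_{L-2\delta}$. Hence it converges to $\lambda_k$. Since $V\geq0$, the functions $u_1^V,u_2^V$ are bounded in $H_0^1(B_L)$, and on $B_{L-2\delta}$ they solve an equation with no potential and with the unperturbed metric. By Rellich's compactness theorem, interior estimates, and the simplicity of $\lambda_1$ and $\lambda_2$, they converge locally uniformly in $B_L$ to $u_1,u_2$ after a choice of signs.

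Consequently, for small $\delta$ and all admissible $V$, the eigenvalue $\lambda_2(V)$ is simple and smaller than the first Dirichlet eigenvalue of $S\subseteq\Omega$, and $v:=u_2^V-2u_1^V$ is positive on $\{r=b\}$. Moreover,
\[
 \big(-\Delta+V-\lambda_2(V)\big)v=2\,\Gamma(\Omega;V)\,u_1^V\geq0.
\]
Testing against the negative part $v^-\in H^1_0(S)$ gives $\int_S|\nabla v^-|^2\leq\lambda_2(V)\int_S(v^-)^2$. Hence $v\geq0$ on $S$.
\hfill$\blacksquare$

\smallskip
Fix such a $\delta<L-b$, and let $V$ be a non-constant bounded convex function on $\Omega$, normalized by $V(o)=0$. By Claim~1 we may apply Claim~2 to $sV$ for every $s\in[0,1]$. The Hellmann--Feynman formula then yields
\[
 \frac{d}{ds}\Gamma(\Omega;sV)=\int_SV\Big((u_2^{sV})^2-(u_1^{sV})^2\Big)\geq3\int_SV\,(u_1^{sV})^2>0.
\]
Integrating over $s\in[0,1]$ shows that $\Gamma(\Omega;V)>\Gamma(\Omega)$.
\end{proof}

\end{document}
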